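\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\rtp}[2]{\,{_{#1}\otimes_{#2}}\,}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\zphi}{\zeta_{\phi}}
\newcommand{\zpsi}{\zeta_{\psi}}
\newcommand{\Hs}{H\rtp{\hb}{\alpha}H}
\newcommand{\Hr}{H\rtp{\alpha}{\beta}H}
\newcommand{\Dtwo}{\Delta^{(2)}}

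\title{The fundamental unitary of a compact $C^{*}$-quantum groupoid,\\ without the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Timmermann's theorem that every compact $C^{*}$-quantum groupoid has a regular $C^{*}$-pseudo-multiplicative unitary. The antiunitary symmetry behind the original proof is replaced by slices of the comultiplication that generalize Hankel operators. No computation of the modular element is needed. The coinvolution and the strong invariance axiom are never used, so the theorem holds without them.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview}
The multiplicative unitaries of Baaj and Skandalis \cite{bs} were extended to quantum groupoids by Vallin \cite{vallin} for von Neumann algebras and by Timmermann \cite{cpmu} for $C^{*}$-algebras. The central result of \cite{cqg}, Theorem 5.4 there, says that every compact $C^{*}$-quantum groupoid has a fundamental unitary $V$ that is $C^{*}$-pseudo-multiplicative and regular. The dual Hopf $C^{*}$-bimodule and the von Neumann algebraic completion are both built from $V$.

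It is easy to write down $V$. The work lies in four intertwining relations and in regularity, all of which are equalities between norm-closed spaces of operators. Two of the relations follow at once from the axioms. To obtain the other two and regularity, the proof in \cite{cqg} implements the coinvolution by an antiunitary $I$ (Lemma 2.7), forms relative tensor products of antiunitaries (Lemma 3.9), and computes the modular element in order to show $\Delta(\delta)=\delta\otimes\delta$ (Propositions 4.10 and 4.12). It then proves relations for an auxiliary module (Proposition 5.5) and transports them with the formula $V^{*}=(J\otimes I)V(J\otimes I)$, which is deduced from strong invariance (Theorem 5.6).

None of these steps occurs in the proof given here. We work instead with the operators
\[
 k_{y}=\bra{\zphi}{2}\Delta(y)\ket{\zpsi}{1},
\]
which for a compact group are the Hankel operators $(k_{y}f)(g)=\int y(gh)f(h)\,dh$. By the density axioms, these operators and their adjoints generate the two modules $\alpha$ and $\beta$ that cause the difficulty. Coassociativity tells us how $V$ acts on the generators. One identity, \eqref{eq:key}, then yields both regularity and one of the missing relations, and a second identity, \eqref{eq:second}, yields the other relation.

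The construction of $V$, the two easy relations and the idea of the proof of the pentagon equation are taken from \cite{cqg}. Identity \eqref{eq:key} is a module version of the trick by which Kustermans and Vaes \cite{kv} show that the regular representation of a locally compact quantum group is unitary; see also \cite[Section 2]{vd}, where the trick is attributed to Kustermans. Lesieur \cite{lesieur} proved the corresponding unitarity result for measured quantum groupoids, again without an antipode, and obtained regularity for weak closures in the compact case. What we add is that the trick controls the norm-closed modules. Related $C^{*}$-algebraic constructions are those of Kahng and Van Daele \cite{kvd}, whose base carries a separability idempotent, and of Timmermann \cite{dyn}, who starts from a dynamical quantum group with an antipode.

\paragraph{Plan}
Sections 2 and 3 set up the objects that occur in the theorem and prove the elementary facts about them that we need. Section 4 contains the theorem and its proof. From \cite{cpmu,cqg}, we use only the definitions and the formal properties of relative tensor products and fiber products recalled below.

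\paragraph{Preliminaries}
We write $[Y]$ for the norm-closed linear span of $Y$. A set that appears inside a formula stands for all of its elements. Inner products are linear in the second variable.

Let $\omega$ be a faithful KMS-state on a unital $C^{*}$-algebra $C$, with modular group $\sigma^{\omega}$. We let $C$ act on the GNS-space $H_{\omega}$, write $\zeta_{\omega}$ for the cyclic vector and $J_{\omega}$ for the modular conjugation, and realize the opposite algebra $C^{op}$ on $H_{\omega}$ by $c^{op}=J_{\omega}c^{*}J_{\omega}$. The following facts are standard \cite{br,takesaki}.
\begin{enumerate}
\item The KMS-condition determines $\sigma^{\omega}$. The algebras $C$ and $C^{op}$ commute, $J_{\omega}\zeta_{\omega}=\zeta_{\omega}$, and $c^{op}\zeta_{\omega}=\sigma^{\omega}_{-i/2}(c)\zeta_{\omega}$ for all $c$ in the dense subalgebra of analytic elements.
\item The state $\omega^{op}\colon c^{op}\mapsto\omega(c)$ is a faithful KMS-state with the same GNS-space, cyclic vector and modular conjugation as $\omega$.
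\item Let $\delta\in C$ be positive, invertible and $\sigma^{\omega}$-invariant, with $\omega(\delta)=1$. Then $\omega_{\delta}:=\omega(\delta^{1/2}\,\cdot\,\delta^{1/2})$ is a faithful KMS-state with modular group $\Ad_{\delta^{it}}\circ\,\sigma^{\omega}_{t}$. Its GNS-vector can be taken to be $\delta^{1/2}\zeta_{\omega}$, and then its modular conjugation is $J_{\omega}$.
\end{enumerate}

\section{Modules and compact $C^{*}$-quantum graphs}

We first collect the rules for computing in relative tensor products, and then describe the three module structures on which the fundamental unitary lives. From now on, $\mu$ is a faithful KMS-state on a unital $C^{*}$-algebra $B$.

\paragraph{$C^{*}$-modules and the relative tensor product}
This paragraph summarizes \cite[Section 2]{cpmu}. Everything in it is an instance of the internal tensor product of Hilbert $C^{*}$-modules \cite[Chapter 4]{lance}.

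A \emph{$C^{*}$-$\mu$-module} consists of a Hilbert space $K$ and a closed subspace $\gamma\subseteq\Lin(H_{\mu},K)$ with $[\gamma H_{\mu}]=K$, $[\gamma B]=\gamma$ and $[\gamma^{*}\gamma]=B$. It carries a representation $\rho_{\gamma}$ of $B^{op}$, given by $\rho_{\gamma}(b^{op})\xi=\xi b^{op}$ for $\xi\in\gamma$. Exchanging $B$ and $B^{op}$ gives the notion of a $C^{*}$-$\mu^{op}$-module. Several such structures on one Hilbert space are \emph{compatible} if the representation attached to each of them maps each of the others into itself. One then speaks, for example, of a $C^{*}$-$(\mu^{op},\mu,\mu^{op})$-module.

Let $(K,\gamma)$ and $(L,\kappa)$ be modules, one over $\mu$ and the other over $\mu^{op}$. The Hilbert space $K\rtp{\gamma}{\kappa}L$ is the separated completion of $\gamma\odot H_{\mu}\odot\kappa$ for the form
\[
 \langle\xi\odot\zeta\odot\eta\,|\,\xi'\odot\zeta'\odot\eta'\rangle=\langle\zeta|\xi^{*}\xi'\eta^{*}\eta'\zeta'\rangle .
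\]
For $\xi\in\gamma$ and $\eta\in\kappa$, there are bounded operators $\ket{\xi}{1}$ on $L$ and $\ket{\eta}{2}$ on $K$ that send $\eta\zeta$ and $\xi\zeta$, respectively, to the class of $\xi\odot\zeta\odot\eta$. They and their adjoints $\bra{\xi}{1}$, $\bra{\eta}{2}$ satisfy
\begin{equation}\label{eq:rules}
\begin{aligned}
 \ket{\xi}{1}\eta&=\ket{\eta}{2}\xi, & \bra{\eta}{2}\ket{\xi}{1}&=\xi\eta^{*},\\
 \bra{\xi}{1}\ket{\xi'}{1}&=\rho_{\kappa}(\xi^{*}\xi'), & \bra{\eta}{2}\ket{\eta'}{2}&=\rho_{\gamma}(\eta^{*}\eta').
\end{aligned}
\end{equation}
The ranges of the kets of either leg span a dense subspace, so identities between operators can be tested against bras and kets. The flip $\Sigma\colon K\rtp{\gamma}{\kappa}L\to L\rtp{\kappa}{\gamma}K$ is the unitary with $\Sigma\ket{\xi}{1}=\ket{\xi}{2}$.

If $(\tilde K,\tilde\gamma)$ is another module and $S\in\Lin(K,\tilde K)$ satisfies $S\gamma\subseteq\tilde\gamma$, then $S$ intertwines $\rho_{\gamma}$ and $\rho_{\tilde\gamma}$. Hence there is a bounded operator $S\otimes\id\colon K\rtp{\gamma}{\kappa}L\to\tilde K\rtp{\tilde\gamma}{\kappa}L$ with
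\begin{equation}\label{eq:leg}
 (S\otimes\id)\ket{\eta}{2}=\ket{\eta}{2}S,\qquad \bra{\eta}{2}(S\otimes\id)=S\bra{\eta}{2}.
\end{equation}
Operators $\id\otimes S$ are formed in the same way.

Further compatible structures $\gamma'$ on $K$ and $\kappa'$ on $L$ induce the structures
\[
 \gamma'\lt\kappa:=[\ket{\kappa}{2}\gamma'],\qquad \gamma\rt\kappa':=[\ket{\gamma}{1}\kappa']
\]
on $K\rtp{\gamma}{\kappa}L$, with representations $\rho_{\gamma'}\otimes\id$ and $\id\otimes\rho_{\kappa'}$. They allow one to iterate the product, and the product is associative. In a threefold product, the outer legs commute:
\begin{equation}\label{eq:outer}
 \ket{\xi}{1}\ket{\eta}{2}=\ket{\eta}{3}\ket{\xi}{1},\qquad \bra{\xi}{1}\ket{\eta}{3}=\ket{\eta}{2}\bra{\xi}{1}.
\end{equation}
We shall usually apply \eqref{eq:rules}--\eqref{eq:outer} without comment.

\paragraph{The modules of a compact $C^{*}$-quantum graph}
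\begin{definition}[{\cite[Definitions 2.1 and 2.4]{cqg}}]
A \emph{compact $C^{*}$-quantum graph} over $\mu$ consists of a unital $C^{*}$-algebra $A$, unital embeddings $r\colon B\to A$ and $s\colon B^{op}\to A$ with commuting ranges, completely positive maps $\phi\colon A\to B$ and $\psi\colon A\to B^{op}$, and an element $\delta\in A$, subject to the following conditions.
\begin{enumerate}
\item The maps $r\circ\phi$ and $s\circ\psi$ are conditional expectations onto $r(B)$ and $s(B^{op})$.
\item The states $\nu:=\mu\circ\phi$ and $\mu^{op}\circ\psi$ are faithful KMS-states whose modular groups preserve $r(B)$ and $s(B^{op})$, respectively.
\item The element $\delta$ is positive, invertible and $\sigma^{\nu}$-invariant, commutes with $r(B)$ and $s(B^{op})$, and satisfies $\nu(\delta)=1$ and $\mu^{op}\circ\psi=\nu_{\delta}$.
\end{enumerate}
\end{definition}

Fix such a graph. As in \cite{cqg}, we identify $A$ with its image on $H:=H_{\nu}$. Put $J:=J_{\nu}$ and $\Omega:=\delta^{1/2}\zeta_{\nu}$. Define isometries $\zphi,\zpsi\colon H_{\mu}\to H$ by
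\[
 \zphi b\zeta_{\mu}=r(b)\zeta_{\nu},\qquad \zpsi b^{op}\zeta_{\mu}=s(b^{op})\Omega,
\]
and let
\[
 \hb:=[A\zpsi],\qquad \alpha:=[A^{op}\zpsi],\qquad \beta:=[A^{op}\zphi].
\]

\begin{lemma}\label{lem:modules}
\begin{enumerate}
\item We have $\zphi^{*}a\zphi=\phi(a)$ and $\zpsi^{*}a\zpsi=\psi(a)$ for all $a\in A$.
\item The tuple $(H,\hb,\alpha,\beta)$ is a $C^{*}$-$(\mu^{op},\mu,\mu^{op})$-module, with $\rho_{\hb}(b)=s(b^{op})^{op}$, $\rho_{\alpha}=s$ and $\rho_{\beta}=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definitions give i) as well as $\zphi b=r(b)\zphi$ and $\zpsi b^{op}=s(b^{op})\zpsi$. Uniqueness of the modular group gives $\sigma^{\nu}_{t}\circ r=r\circ\sigma^{\mu}_{t}$. Evaluating on $b\zeta_{\mu}$ with $b$ analytic, we get $J\zphi=\zphi J_{\mu}$, and likewise $J\zpsi=\zpsi J_{\mu}$. Conjugation by $J$ and $J_{\mu}$ now yields
\[
 \zphi^{*}a^{op}\zphi=\phi(a)^{op},\quad \zpsi^{*}a^{op}\zpsi=\psi(a)^{op},\quad \zphi b^{op}=r(b)^{op}\zphi,\quad \zpsi b=s(b^{op})^{op}\zpsi .
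\]
Since $\zeta_{\nu}$ and $\Omega$ are cyclic for $A$ and for $A^{op}$, the three spaces are modules with the stated representations.

As $A\hb\subseteq\hb$, $A^{op}\alpha\subseteq\alpha$ and $A^{op}\beta\subseteq\beta$, compatibility reduces to $s(B^{op})\zphi\subseteq\beta$ and $r(B)\zpsi\subseteq\alpha$. The element $\delta$ commutes with $r(B)$ and $s(B^{op})$, so both modular groups preserve both algebras. If $c\in s(B^{op})$ is analytic, then $c\zphi=\sigma^{\nu}_{i/2}(c)^{op}\zphi\in\beta$, because both operators send $b\zeta_{\mu}$ to $r(b)c\zeta_{\nu}$. This proves the first inclusion, and the same argument with $\nu_{\delta}$ proves the second.
\end{proof}

\section{Comultiplications and Haar weights}

We now state those axioms of a compact $C^{*}$-quantum groupoid that we use, and rewrite invariance and coassociativity in terms of bras and kets.

\paragraph{The axioms}
The \emph{fiber product} $A\ast A$ is the $C^{*}$-algebra of all $x\in\Lin(\Hr)$ such that $x$ and $x^{*}$ map $\ket{\alpha}{1}$ into $[\ket{\alpha}{1}A]$ and $\ket{\beta}{2}$ into $[\ket{\beta}{2}A]$. By \eqref{eq:rules}, the slices $\bra{\xi}{1}x\ket{\xi'}{1}$ and $\bra{\eta}{2}x\ket{\eta'}{2}$ of such an $x$ lie in $A$.

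Let $\Delta\colon A\to A\ast A$ be a unital $*$-homomorphism. Denote by $\mathcal I_{\alpha}$ the set of all $S\in\Lin(H,\Hr)$ such that
\[
 S\alpha\subseteq\alpha\rt\alpha,\qquad S^{*}(\alpha\rt\alpha)\subseteq\alpha,\qquad Sa=\Delta(a)S\quad(a\in A).
\]
Define $\mathcal I_{\beta}$ in the same way, using $\beta$ and $\beta\lt\beta$. One calls $\Delta$ a \emph{morphism} if $[\mathcal I_{\alpha}\alpha]=\alpha\rt\alpha$ and $[\mathcal I_{\beta}\beta]=\beta\lt\beta$. In that case, $\Delta\ast\id$ and $\id\ast\Delta$ denote the unital $*$-homomorphisms from $A\ast A$ to $\Lin(\Hr\rtp{\alpha}{\beta}H)$ determined by
\[
 (\Delta\ast\id)(x)(S\otimes\id)=(S\otimes\id)x,\qquad (\id\ast\Delta)(x)(\id\otimes T)=(\id\otimes T)x
\]
for all $S\in\mathcal I_{\alpha}$ and $T\in\mathcal I_{\beta}$; see \cite[Section 3]{cpmu}.

\begin{definition}[{\cite[Definitions 4.1, 4.2 and 4.8]{cqg}}]\label{def:axioms}
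A \emph{comultiplication} is a morphism $\Delta$ for which $(\Delta\ast\id)\circ\Delta=(\id\ast\Delta)\circ\Delta=:\Dtwo$. It satisfies the \emph{density conditions} if
\begin{align}
 [\Delta(A)\ket{\alpha}{1}]&=[\ket{\alpha}{1}A]=[\Delta(A)\ket{\zpsi}{1}A], \tag{D1}\label{D1}\\
 [\Delta(A)\ket{\beta}{2}]&=[\ket{\beta}{2}A]=[\Delta(A)\ket{\zphi}{2}A]. \tag{D2}\label{D2}
\end{align}
The maps $\phi$ and $\psi$ are \emph{left and right Haar weights} if for all $a\in A$, $\xi,\xi'\in\alpha$ and $\eta,\eta'\in\beta$,
\begin{equation}
 \phi\big(\bra{\xi}{1}\Delta(a)\ket{\xi'}{1}\big)=\xi^{*}r(\phi(a))\xi',\qquad
 \psi\big(\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}\big)=\eta^{*}s(\psi(a))\eta'. \tag{H}\label{H}
\end{equation}
\end{definition}

A \emph{compact $C^{*}$-quantum groupoid} in the sense of \cite{cqg} is a compact $C^{*}$-quantum graph with a comultiplication satisfying \eqref{D1}, \eqref{D2} and \eqref{H}, together with a coinvolution subject to a strong invariance condition. For the rest of the article, we assume only that $\Delta$ is a comultiplication satisfying \eqref{D1}, \eqref{D2} and \eqref{H}.

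\paragraph{Slices of the comultiplication}
\begin{lemma}\label{lem:slices}
Let $a\in A$, $\xi,\xi'\in\alpha$ and $\eta,\eta'\in\beta$.
\begin{enumerate}
\item $\bra{\zphi}{2}\Delta(a)\ket{\zphi}{2}=r(\phi(a))$ and $\bra{\zpsi}{1}\Delta(a)\ket{\zpsi}{1}=s(\psi(a))$.
\item $\bra{\eta}{3}\Dtwo(a)\ket{\eta'}{3}=\Delta\big(\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}\big)$ and $\bra{\xi}{1}\Dtwo(a)\ket{\xi'}{1}=\Delta\big(\bra{\xi}{1}\Delta(a)\ket{\xi'}{1}\big)$.
\item $[\Dtwo(A)\ket{\beta}{3}]=[\ket{\beta}{3}\Delta(A)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In i) and ii), the two formulas are symmetric, and we prove the first.

i) By Lemma \ref{lem:modules} i) and \eqref{H}, we have for all $\xi,\xi'\in\alpha$
\[
 \xi^{*}\bra{\zphi}{2}\Delta(a)\ket{\zphi}{2}\xi'=\zphi^{*}\bra{\xi}{1}\Delta(a)\ket{\xi'}{1}\zphi=\xi^{*}r(\phi(a))\xi'.
\]

ii) Put $c:=\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}$. For $S\in\mathcal I_{\alpha}$,
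\[
 \bra{\eta}{3}\Dtwo(a)\ket{\eta'}{3}S=\bra{\eta}{3}(S\otimes\id)\Delta(a)\ket{\eta'}{2}=Sc=\Delta(c)S.
\]
The ranges of these $S$ span a dense subspace because $\Delta$ is a morphism.

iii) To a finite sum $Z=\sum_{i}\Delta(a_{i})\ket{\eta_{i}}{2}c_{i}$ with $a_{i},c_{i}\in A$ and $\eta_{i}\in\beta$, assign $\tilde Z=\sum_{i}\Dtwo(a_{i})\ket{\eta_{i}}{3}\Delta(c_{i})$. Then $\tilde Z^{*}\tilde Z=\Delta(Z^{*}Z)$ by ii), so $Z\mapsto\tilde Z$ is a well-defined linear contraction. By \eqref{D2}, each of $\Delta(A)\ket{\beta}{2}$ and $\ket{\beta}{2}A$ spans a dense subspace of its domain. Their images therefore have the same closed span.
\end{proof}

\section{The fundamental unitary}

After stating the theorem, we construct $V$ and introduce the Hankel operators. These give the two difficult intertwining relations and regularity. The pentagon equation comes last.

\paragraph{$C^{*}$-pseudo-multiplicative unitaries}
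\begin{definition}[{\cite{cpmu}, \cite[Definitions 5.1 and 5.2]{cqg}}]
A unitary $V\colon\Hs\to\Hr$ is \emph{$C^{*}$-pseudo-multiplicative} if
\begin{equation}\label{eq:intertwine}
\begin{aligned}
 V(\hb\rt\beta)&=\hb\lt\beta, & V(\hb\rt\hb)&=\alpha\rt\hb,\\
 V(\alpha\lt\alpha)&=\alpha\rt\alpha, & V(\beta\lt\alpha)&=\beta\lt\beta,
\end{aligned}
\end{equation}
and if the pentagon equation $V_{23}V_{12}=V_{12}V_{13}V_{23}$ holds. It is \emph{regular} if $[\bra{\alpha}{1}V\ket{\alpha}{2}]=[\alpha\alpha^{*}]$.
\end{definition}

Both sides of the pentagon equation map $\Hs\rtp{\hb}{\alpha}H$ to $\Hr\rtp{\alpha}{\beta}H$, and the relations \eqref{eq:intertwine} ensure that all factors are defined. Here $V_{12}=V\otimes\id$, $V_{23}=\id\otimes V$, and
\[
 V_{13}=\Sigma_{23}(V\otimes\id)(\id\otimes\Sigma)\colon\ H\rtp{\hb}{\alpha\rt\alpha}(\Hr)\to(\Hs)\rtp{\alpha\lt\alpha}{\beta}H,
\]
where $\Sigma_{23}$ is the unitary with $\Sigma_{23}\ket{\xi}{3}\ket{\eta}{2}=\ket{\eta}{3}\ket{\xi}{2}$ for $\xi\in\alpha$, $\eta\in\beta$. Testing against $\ket{\beta}{2}$ shows that $\bra{\eta}{3}\Sigma_{23}\ket{\xi}{3}=\ket{\xi}{2}\bra{\eta}{2}$. Consequently,
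\begin{equation}\label{eq:v13}
 \bra{\eta}{3}V_{13}\ket{\vartheta}{1}\ket{\xi}{1}=\ket{\xi}{2}\bra{\eta}{2}V\ket{\vartheta}{1}
 \quad\text{for all }\vartheta\in\hb,\ \xi\in\alpha,\ \eta\in\beta.
\end{equation}

\paragraph{Construction of the unitary}
\begin{theorem}\label{thm:main}
Let $\Delta$ be a comultiplication on a compact $C^{*}$-quantum graph that satisfies \eqref{D1}, \eqref{D2} and \eqref{H}. Then there is a unique unitary $V\colon\Hs\to\Hr$ with
\begin{equation}\label{eq:V}
 V\ket{a\zpsi}{1}=\Delta(a)\ket{\zpsi}{1}\quad\text{for all }a\in A,
\end{equation}
and $(H,\hb,\alpha,\beta,V)$ is a regular $C^{*}$-pseudo-multiplicative unitary. In particular, this holds for every compact $C^{*}$-quantum groupoid.
\end{theorem}

The first step is the same as in \cite{cqg}.

\begin{proposition}\label{prop:V}
There is a unique unitary $V$ satisfying \eqref{eq:V}. We have $V(\hb\rt\beta)=\hb\lt\beta$, $V(\hb\rt\hb)=\alpha\rt\hb$, and
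\begin{equation}\label{eq:Vtwo}
 V\ket{\xi}{2}a\zpsi=\Delta(a)\ket{\zpsi}{1}\xi,\qquad V\ket{\xi}{2}a=\Delta(a)V\ket{\xi}{2}\quad\text{for all }a\in A,\ \xi\in\alpha.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:slices} i),
\[
 \bra{\zpsi}{1}\Delta(a^{*}c)\ket{\zpsi}{1}=s(\psi(a^{*}c))=\bra{a\zpsi}{1}\ket{c\zpsi}{1}\quad\text{for all }a,c\in A.
\]
So \eqref{eq:V} defines a unique isometry. By \eqref{D2} and \eqref{D1}, respectively,
\begin{align*}
 V(\hb\rt\beta)&=[\Delta(A)\ket{\zpsi}{1}\beta]=[\Delta(A)\ket{\beta}{2}\zpsi]=[\ket{\beta}{2}A\zpsi]=\hb\lt\beta,\\
 V(\hb\rt\hb)&=[\Delta(A)\ket{\zpsi}{1}A\zpsi]=[\ket{\alpha}{1}A\zpsi]=\alpha\rt\hb.
\end{align*}
Either line shows that $V$ is surjective. The first formula in \eqref{eq:Vtwo} is \eqref{eq:V} multiplied by $\xi$ on the right. It implies the second because $[A\zpsi H_{\mu}]=H$.
\end{proof}

\paragraph{Hankel operators and regularity}
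For $y\in A$, put
\[
 k_{y}:=\bra{\zphi}{2}\Delta(y)\ket{\zpsi}{1}\in\Lin(H),
\]
and let $k_{A}$ be the set of these operators.

\begin{lemma}\label{lem:generate}
We have $[k_{A}A\zphi]=\alpha$ and $[k_{A}^{*}\hb]=\beta$.
\end{lemma}
\begin{proof}
By \eqref{D1} and \eqref{D2}, respectively,
\begin{align*}
 [k_{A}A\zphi]&=[\bra{\zphi}{2}\ket{\alpha}{1}A\zphi]=[\alpha\zphi^{*}A\zphi]=[\alpha B]=\alpha,\\
 [k_{A}^{*}A\zpsi]&=[\bra{\zpsi}{1}\ket{\beta}{2}A\zpsi]=[\beta\zpsi^{*}A\zpsi]=[\beta B^{op}]=\beta.\qedhere
\end{align*}
\end{proof}

For $\eta\in\beta$, we have
\begin{equation}\label{eq:keta}
 k_{y}\eta=\bra{\zphi}{2}\Delta(y)\ket{\eta}{2}\,\zpsi\in A\zpsi .
\end{equation}
Thus $k_{y}\beta\subseteq\hb$, and we can form the operator $\tilde k_{y}:=(k_{y}\otimes\id)\Sigma\colon\Hr\to\Hs$. For $\xi\in\alpha$ and $\eta\in\beta$, it satisfies
\begin{equation}\label{eq:ktilde}
 \tilde k_{y}\ket{\xi}{1}=\ket{\xi}{2}k_{y},\qquad \bra{\xi}{2}\tilde k_{y}=k_{y}\bra{\xi}{1},\qquad \tilde k_{y}\ket{\eta}{2}=\ket{k_{y}\eta}{1}.
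\end{equation}
The first two formulas are \eqref{eq:leg}. The third follows from the first because $\tilde k_{y}\ket{\eta}{2}\xi=\ket{\xi}{2}k_{y}\eta=\ket{k_{y}\eta}{1}\xi$.

The next result computes $V^{*}$ on the generators of $\alpha$. For a compact group, it amounts to $\int y(gg'h)x(g'h)\,dh=\int y(gh)x(h)\,dh$.

\begin{proposition}\label{prop:key}
For all $x,y\in A$,
\begin{equation}\label{eq:key}
 V^{*}\ket{k_{y}x\zphi}{1}=\tilde k_{y}\,\Delta(x)\ket{\zphi}{2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\xi\in\alpha$ and put $z:=\bra{\xi}{1}\Delta(y)\ket{\zpsi}{1}\in A$, so that $\zphi^{*}z=\xi^{*}k_{y}$. For $\eta\in\beta$, equations \eqref{eq:ktilde}, \eqref{eq:keta}, \eqref{eq:V} and Lemma \ref{lem:slices} ii) give
\begin{align*}
 \bra{\xi}{1}V\tilde k_{y}\ket{\eta}{2}
 &=\bra{\xi}{1}\Delta\big(\bra{\zphi}{2}\Delta(y)\ket{\eta}{2}\big)\ket{\zpsi}{1}\\
 &=\bra{\xi}{1}\bra{\zphi}{3}\Dtwo(y)\ket{\eta}{3}\ket{\zpsi}{1}
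 =\bra{\zphi}{2}\Delta(z)\ket{\eta}{2}.
\end{align*}
Hence $\bra{\xi}{1}V\tilde k_{y}=\bra{\zphi}{2}\Delta(z)$. By Lemma \ref{lem:slices} i),
\[
 \bra{\xi}{1}V\tilde k_{y}\Delta(x)\ket{\zphi}{2}=r(\phi(zx))=r(\xi^{*}k_{y}x\zphi)=\bra{\xi}{1}\ket{k_{y}x\zphi}{1}.
\]
As $\xi$ was arbitrary, \eqref{eq:key} follows.
\end{proof}

\begin{corollary}\label{cor:regular}
We have $V(\alpha\lt\alpha)=\alpha\rt\alpha$ and $[\bra{\alpha}{1}V\ket{\alpha}{2}]=[\alpha\alpha^{*}]$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:generate} and \eqref{eq:key}, $[V^{*}\ket{\alpha}{1}]=[\tilde k_{A}\Delta(A)\ket{\zphi}{2}]$. We multiply this equality by $\alpha$ on the right, or by $\bra{\alpha}{2}$ on the left, and use \eqref{D1}, \eqref{eq:ktilde} and Lemma \ref{lem:generate}:
\begin{align*}
 V^{*}(\alpha\rt\alpha)&=[\tilde k_{A}\Delta(A)\ket{\alpha}{1}\zphi]=[\tilde k_{A}\ket{\alpha}{1}A\zphi]=[\ket{\alpha}{2}k_{A}A\zphi]=\alpha\lt\alpha,\\
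 [\bra{\alpha}{2}V^{*}\ket{\alpha}{1}]&=[k_{A}\bra{\alpha}{1}\Delta(A)\ket{\zphi}{2}]=[k_{A}A\bra{\alpha}{1}\ket{\zphi}{2}]=[k_{A}A\zphi\alpha^{*}]=[\alpha\alpha^{*}].
\end{align*}
Taking adjoints in the second line finishes the proof.
\end{proof}

\paragraph{The last intertwining relation}
Here we use the generators of $\beta$. The modular element enters only through the choice of one element $\eta_{0}\in\beta$.

\begin{proposition}\label{prop:last}
We have $V(\beta\lt\alpha)=\beta\lt\beta$.
\end{proposition}
\begin{proof}
Put $e:=(\delta^{1/2})^{op}$ and $\eta_{0}:=e\zphi\in\beta$. Then $[A^{op}\eta_{0}]=\beta$ since $e$ is invertible in $A^{op}$, and $\eta_{0}\zeta_{\mu}=\Omega=\zpsi\zeta_{\mu}$ since $\delta$ is $\sigma^{\nu}$-invariant. For $y\in A$, let
\[
 h_{y}:=\bra{\zpsi}{1}\Delta(y)\ket{\eta_{0}}{2}.
\]
If $\xi\in\alpha$ and $z:=\bra{\zpsi}{1}\Delta(y)\ket{\xi}{1}\in A$, then $h_{y}\xi=z\eta_{0}=ez\zphi=e(k_{y^{*}})^{*}\xi$. So $h_{y}=e(k_{y^{*}})^{*}$, and Lemma \ref{lem:generate} gives $[h_{A}\hb]=e\beta=\beta$.

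We claim that for all $d,y\in A$,
\begin{equation}\label{eq:second}
 V\ket{d^{op}\zpsi}{2}\,h_{y}=\bra{\zpsi}{1}\Dtwo(y)\ket{d^{op}\eta_{0}}{3}\ket{\eta_{0}}{2}.
\end{equation}
The vectors $\xi\zeta_{\mu}$ with $\xi\in\alpha$ are dense in $H$, so it suffices to evaluate on them. Let $z$ be as above. By \eqref{eq:Vtwo}, the left side sends $\xi\zeta_{\mu}$ to
\[
 V\ket{d^{op}\zpsi}{2}z\Omega=\Delta(z)\ket{\zpsi}{1}d^{op}\Omega=\Delta(z)\ket{d^{op}\eta_{0}}{2}\Omega .
\]
Since $\ket{\eta_{0}}{2}\xi\zeta_{\mu}=\ket{\xi}{1}\Omega$, the right side sends it to $\bra{\zpsi}{1}\Dtwo(y)\ket{\xi}{1}\ket{d^{op}\eta_{0}}{2}\Omega$. By Lemma \ref{lem:slices} ii), this is the same vector.

Now \eqref{eq:second} and Lemma \ref{lem:slices} iii) give
\begin{align*}
 V(\beta\lt\alpha)=[V\ket{\alpha}{2}h_{A}\hb]
 &=[\bra{\zpsi}{1}\Dtwo(A)\ket{\beta}{3}\ket{\eta_{0}}{2}\hb]\\
 &=[\bra{\zpsi}{1}\ket{\beta}{3}\Delta(A)\ket{\eta_{0}}{2}\hb]
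 =[\ket{\beta}{2}h_{A}\hb]=\beta\lt\beta.\qedhere
\end{align*}
\end{proof}

\paragraph{The pentagon equation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:modules}, Propositions \ref{prop:V} and \ref{prop:last} and Corollary \ref{cor:regular} establish everything except the pentagon equation. Let $a\in A$. Since $V_{23}\ket{a\zpsi}{1}=\ket{a\zpsi}{1}V$, it suffices to show that
\begin{equation}\label{eq:pentagon}
 V_{23}V_{12}\ket{a\zpsi}{1}=\Dtwo(a)\ket{\zpsi}{1}V,\qquad V_{12}V_{13}\ket{a\zpsi}{1}=\Dtwo(a)\ket{\zpsi}{1}.
\end{equation}

For the first equation, let $\xi,\xi'\in\alpha$ and $z:=\bra{\xi}{1}\Delta(a)\ket{\zpsi}{1}$. By \eqref{eq:Vtwo} and Lemma \ref{lem:slices} ii),
\begin{align*}
 \bra{\xi}{1}V_{23}V_{12}\ket{a\zpsi}{1}\ket{\xi'}{2}
 &=V\bra{\xi}{1}\ket{\xi'}{3}V\ket{a\zpsi}{1}=V\ket{\xi'}{2}z\\
 &=\Delta(z)V\ket{\xi'}{2}=\bra{\xi}{1}\Dtwo(a)\ket{\zpsi}{1}V\ket{\xi'}{2}.
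\end{align*}

For the second, let $\eta,\eta'\in\beta$ and $c:=\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}$. By \eqref{eq:v13}, we have for all $\xi\in\alpha$
\[
 \bra{\eta}{3}V_{13}\ket{a\zpsi}{1}\ket{\eta'}{2}\xi=\ket{\xi}{2}\bra{\eta}{2}\Delta(a)\ket{\zpsi}{1}\eta'=\ket{\xi}{2}c\zpsi=\ket{c\zpsi}{1}\xi .
\]
Using $\bra{\eta}{3}V_{12}=V\bra{\eta}{3}$ and Lemma \ref{lem:slices} ii), we conclude that
\[
 \bra{\eta}{3}V_{12}V_{13}\ket{a\zpsi}{1}\ket{\eta'}{2}=V\ket{c\zpsi}{1}=\Delta(c)\ket{\zpsi}{1}=\bra{\eta}{3}\Dtwo(a)\ket{\zpsi}{1}\ket{\eta'}{2}.
\]
This proves \eqref{eq:pentagon}.
\end{proof}

\begin{remark}
The unitary $V$ recovers the data it was built from: $V(a\otimes\id)V^{*}=\Delta(a)$ by \eqref{eq:Vtwo}, and $[\bra{\alpha}{1}V\ket{\hb}{1}]=[A\bra{\alpha}{1}\ket{\zpsi}{1}]=A$ by \eqref{D1}. Both legs of a regular $C^{*}$-pseudo-multiplicative unitary are Hopf $C^{*}$-bimodules (\cite{cpmu}, quoted as \cite[Theorem 5.3]{cqg}). Hence the dual Hopf $C^{*}$-bimodule $[\bra{\beta}{2}V\ket{\alpha}{2}]$ also exists under the hypotheses of Theorem \ref{thm:main}. We make no claim that these hypotheses imply the existence of a coinvolution.
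\end{remark}

\begin{thebibliography}{99}

\bibitem{bs}
S.~Baaj and G.~Skandalis.
Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^{*}$-alg\`ebres.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 26(4):425--488, 1993.

\bibitem{br}
O.~Bratteli and D.~W. Robinson.
{\em Operator algebras and quantum statistical mechanics 2}.
Springer-Verlag, Berlin, second edition, 1997.

\bibitem{kvd}
B.-J. Kahng and A.~Van Daele.
A class of $C^{*}$-algebraic locally compact quantum groupoids. Part II: Main theory.
arXiv:1711.00704.

\bibitem{kv}
J.~Kustermans and S.~Vaes.
Locally compact quantum groups.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 33(6):837--934, 2000.

\bibitem{lance}
E.~C. Lance.
{\em Hilbert $C^{*}$-modules. A toolkit for operator algebraists}.
Cambridge University Press, Cambridge, 1995.

\bibitem{lesieur}
F.~Lesieur.
Measured quantum groupoids.
{\em M\'em. Soc. Math. Fr. (N.S.)}, 109, 2007. arXiv:math/0504104.

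\bibitem{takesaki}
M.~Takesaki.
{\em Theory of operator algebras II}.
Springer-Verlag, Berlin, 2003.

\bibitem{cpmu}
T.~Timmermann.
$C^{*}$-pseudo-multiplicative unitaries.
arXiv:0709.2995. See also {\em $C^{*}$-pseudo-multiplicative unitaries and Hopf $C^{*}$-bimodules}, arXiv:0908.1850.

\bibitem{cqg}
T.~Timmermann.
Compact quantum groupoids in the setting of $C^{*}$-algebras.
arXiv:0810.3771, October 2008.

\bibitem{dyn}
T.~Timmermann.
Measured quantum groupoids associated to proper dynamical quantum groups.
{\em J. Noncommut. Geom.}, 9:35--82, 2015.

\bibitem{vallin}
J.-M. Vallin.
Unitaire pseudo-multiplicatif associ\'e \`a un groupo\"{\i}de. Applications \`a la moyennabilit\'e.
{\em J. Operator Theory}, 44(2):347--368, 2000.

\bibitem{vd}
A.~Van Daele.
Locally compact quantum groups. A von Neumann algebra approach.
{\em SIGMA}, 10:082, 2014.

\end{thebibliography}
\end{document}
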